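\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\supp}{\operatorname{supp}}

\title[A canonical Sudakov decomposition]{A canonical Sudakov decomposition of transference plans with norm and convex costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sudakov's method splits the transportation problem between $\mu\ll\LL^d$ and $\nu$ with a norm cost into problems on flat cells. For general convex norms, Bianchini and Daneri obtained indecomposable cells with a regular disintegration. Their cells depend on the choice of an optimal plan, unless $\nu\ll\LL^d$.

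We construct, for every $\nu$, one indecomposable partition which serves all optimal plans and describes them exactly. We also show that
\begin{enumerate}
\item on a $k$-dimensional cell the conditional density of $\LL^d$ is $\frac1{d-k}$-concave along the transport directions, and neither the exponent nor the restriction on the directions can be improved;
\item a space-time version of the decomposition holds for every lower semicontinuous convex cost with values in $[0,+\infty]$;
\item the sets negligible for all optimal plans have a Kellerer-type description when $\nu\ll\LL^d$, and such a description can fail for singular $\nu$.
\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mu,\nu\in\mathcal P(\R^d)$ with $\mu\ll\LL^d$, and let $\OO$ be the set of minimizers of
\begin{equation}\label{E_problem}
\min\bigg\{\int c(y-x)\,d\pi(x,y):\ \pi\in\Pi(\mu,\nu)\bigg\},
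\end{equation}
where $\Pi(\mu,\nu)$ is the set of plans with marginals $\mu,\nu$. Throughout, $c:\R^d\to[0,+\infty]$ is convex and lower semicontinuous, and the minimum is finite. The main case is that of a \emph{convex norm}: $c$ is finite, positively $1$-homogeneous and vanishes only at $0$.

Sudakov \cite{Su} proposed to study \eqref{E_problem} by cutting $\R^d$ into flat cells, on each of which the mass moves along one face of the norm. The method needs absolutely continuous conditional measures on the cells, and this is not automatic (see \cite{AKP}). It was carried out for the Euclidean norm and for smooth uniformly convex norms in \cite{Am,CFM,TW}, and for strictly convex norms in \cite{Ca}. Optimal maps for arbitrary norms were found by another route in \cite{CDP}.

The decomposition for arbitrary convex norms is due to Bianchini and Daneri \cite{BD}. A Kantorovich potential gives a first partition, which is valid for all optimal plans but whose cells may be decomposable \cite[Theorem 1.1]{BD}. Once an optimal plan is fixed, this partition can be refined into cyclically connected cells \cite[Theorem 1.3]{BD}. The refinement depends on how that plan distributes $\nu$ among the cells, and it applies to the plans which distribute $\nu$ in the same way. The dependence disappears if $\nu\ll\LL^d$ \cite[Theorem 1.5]{BD}. Bardelloni and Bianchini \cite{BB} extended these results to finite superlinear convex costs, with the same dependence on the plan, and indicated how infinite values could be treated.

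We prove that the two properties, indecomposability and validity for all optimal plans, can be had together without any assumption on $\nu$.

\subsection{The canonical decomposition}

If $c(v)<\infty$, let $F(v)$ be the projection on $\R^d$ of the smallest face of $\operatorname{epi}c$ containing $(v,c(v))$. These sets are the \emph{faces} of $c$, and $\ri$ denotes the relative interior. Given a Borel map $x\mapsto a(x)$, we set $m=a_\#\mu$, and we write $\mu_a,\pi_a$ for the conditional probabilities of $\mu,\pi$ given $a(x)=a$. The conditional law of $y$ given $x$ is $\pi_x$.

\begin{theorem}\label{T_norm}
Let $c$ be a convex norm, $\mu\ll\LL^d$, and let $\nu$ be arbitrary. There is a Borel family $\{Z_a,F_a,Y_a\}_a$, depending only on $c,\mu,\nu$ up to a $\mu$-negligible set of cells, with the following properties. Here $k=\dim F_a$, and $a(x)=a$ for $x\in Z_a$.
\begin{enumerate}
\item $F_a$ is a face of $c$, $Z_a$ is a connected relatively open subset of a $k$-plane parallel to $F_a$, and $Y_a$ is a closed subset of that plane. The cells $Z_a$ are pairwise disjoint and their union $Z$ has $\mu(Z)=1$.
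\item $\LL^d\llcorner Z=\int\rho_a\,\HH^k\llcorner Z_a\,dm(a)$ with $\rho_a$ positive and locally Lipschitz. If $k=d$, $\rho_a$ is constant. If $k<d$, $\rho_a^{1/(d-k)}$ is concave on every segment in $Z_a$ parallel to a vector of $F_a$.
\item A plan $\pi\in\Pi(\mu,\nu)$ is optimal if and only if it is concentrated on
\begin{equation}\label{E_Gamma}
\Gamma:=\big\{(x,y):\ y\in Y_{a(x)},\ y-x\in F_{a(x)}\big\}.
\end{equation}
In this case, for $\pi$-a.e.\ $(x,y)$ the point $y$ lies in no cell other than $Z_{a(x)}$.
\item There is $\pi^*\in\OO$ such that, for $\mu$-a.e.\ $x$, $\supp\pi^*_x$ equals the section $\Gamma(x)$ and meets $x+\ri F_{a(x)}$. The second marginal $\nu_a$ of $\pi^*_a$ has support $Y_a$, and
\begin{equation}\label{E_product}
(\mu_a\otimes\nu_a)\llcorner\{y-x\in F_a\}\ll\pi^*_a.
\end{equation}
\item Let $G\subset\{y-x\in F_a\}$ be any Borel set carrying a plan in $\Pi(\mu_a,\nu_a)$. Outside a $\mu_a$-negligible set, any two points $x,x'\in Z_a$ are joined by a chain $(x_i,y_i)\in G$, $i=1,\dots,n$, with $x_1=x$, $x_{n+1}=x'$ and $y_i-x_{i+1}\in F_a$.
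\end{enumerate}
\end{theorem}

Point (5) is the cyclical connectedness of \cite{BD}. Point (4) is a stronger form of indecomposability: one optimal plan makes all the moves that the cell allows. In particular, neither the faces nor the sets $Y_a$ can be reduced. In Point (2), \cite{BD} proves that the conditional measures are equivalent to $\HH^k$. The concavity extends to non-smooth norms and to cells of any dimension the condition $CD(0,d)$ known for needles in smooth spaces \cite{Kl,Oh}. Section \ref{S_examples} shows that it is sharp.

For general costs the cells live in space-time.

\begin{theorem}\label{T_convex}
Let $c:\R^d\to[0,+\infty]$ be convex and lower semicontinuous, $\mu\ll\LL^d$, and let $\nu$ be arbitrary. There are a Borel map $x\mapsto a(x)$ and Borel families of faces $F_a$, closed sets $Y_a\subset\R^d$ and sets $\Omega_a\subset(0,1)\times\R^d$, depending only on $c,\mu,\nu$ up to negligible sets, with the following properties, where $k=\dim F_a$.
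\begin{enumerate}
\item The $\Omega_a$ are pairwise disjoint. Each is a connected relatively open subset of a $(k+1)$-plane $\Pi_a$ with direction space $\operatorname{span}(\{1\}\times F_a)$, and $\mu_a\ll\HH^k\llcorner\{x:(0,x)\in\Pi_a\}$.
\item $\LL^{1+d}\llcorner\bigcup_a\Omega_a=\int\rho_a\,\HH^{k+1}\llcorner\Omega_a\,dm(a)$ with $\rho_a$ positive and locally Lipschitz. If $k=d$, $\rho_a$ is constant. If $k<d$, $\rho_a^{1/(d-k)}$ is concave on every segment in $\Omega_a$ parallel to a vector of $\{1\}\times F_a$.
\item Every optimal plan is concentrated on the set $\Gamma$ of \eqref{E_Gamma}. If $c$ is finite, every plan in $\Pi(\mu,\nu)$ concentrated on $\Gamma$ is optimal.
\item Point (4) of Theorem \ref{T_norm} holds. Moreover, if $B,B'$ are Borel sets and $\chi_B(x)=\chi_{B'}(y)$ $\pi^*_a$-a.e., then $\mu_a(B)\in\{0,1\}$.
\end{enumerate}
\end{theorem}

The set $\Gamma$ is minimal among the sets with closed sections which carry all optimal plans. One may ask for minimality in the finest sense. Call a Borel set $N\subset\R^d\times\R^d$ \emph{polar} if $\pi(N)=0$ for all $\pi\in\OO$. Call it \emph{trivial} if $N\subset(N_1\times\R^d)\cup(\R^d\times N_2)$ with $\mu(N_1)=\nu(N_2)=0$. A finite measure is \emph{admissible} if it is absolutely continuous with respect to some optimal plan. For a measure $\sigma$ on $\R^d\times\R^d$ whose first marginal is $\ll\mu$, let $\hat\sigma$ be its image under $(x,y)\mapsto(a(x),y)$.

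\begin{theorem}\label{T_polar}
In the setting of Theorem \ref{T_convex} the following hold.
\begin{enumerate}
\item A finite measure $\sigma$ is admissible if and only if its first marginal is $\ll\mu$, $y-x\in F_{a(x)}$ $\sigma$-a.e., and $\hat\sigma\ll\hat\pi$ for some $\pi\in\OO$.
\item If $\nu\ll\LL^d$, there is a Borel map $b$ such that, with
\[
\Gamma^\sharp:=\big\{(x,y):\ a(x)=b(y),\ y-x\in F_{a(x)}\big\},
\]
a plan in $\Pi(\mu,\nu)$ is optimal if and only if it is concentrated on $\Gamma^\sharp$, and a Borel set $N$ is polar if and only if $N\cap\Gamma^\sharp$ is trivial.
\item Point (2) does not extend to singular targets. There are a norm on $\R^7$ and compactly supported $\mu\ll\LL^7$, $\nu$ such that every Borel set carrying all optimal plans contains a nontrivial polar set.
\end{enumerate}
\end{theorem}

We do not claim the converse in Theorem \ref{T_convex}(3) when $c$ takes infinite values and $\nu$ is not absolutely continuous. Nor do we claim, as \cite{BB} does for its cells, that for non-homogeneous $c$ the cells have disjoint relatively open representatives at time $0$.

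The construction starts from an optimal plan of maximal support. This idea comes from martingale transport, where De March and Touzi \cite{DT} used it to obtain plan-independent components and to study polar sets (see also \cite{OS}). Disintegration by slicing goes back to \cite{BG,Ca,CaD}, and the use of uniqueness of the plan between two slices to \cite{BD}. There uniqueness comes from the Borel linear preorders of \cite{BC}. Here it follows from the maximality of the faces, so that neither potentials for \eqref{E_problem} nor an iterated refinement are needed to build the cells. We also use McCann's Jacobian inequality \cite{Mc} and an overlap argument in the spirit of \cite{CH}.

\subsection{Structure of the paper}

Section \ref{S_notation} fixes the notation. Section \ref{S_maximal} introduces maximal plans and proves the basic contraction estimate. The cells are built in Section \ref{S_cells}, and their conditional measures are studied in Section \ref{S_regular}. Theorems \ref{T_convex}, \ref{T_norm} and \ref{T_polar} are proved in Sections \ref{S_convex}, \ref{S_norm} and \ref{S_polar}. Section \ref{S_examples} contains the examples on the densities.

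\section{General notations and definitions}\label{S_notation}

\subsection{Faces, segments and diamonds}

The smallest face of $\operatorname{epi}c$ containing $(v,c(v))$ is closed and has this point in its relative interior \cite[\S18]{Ro}. Hence its affine hull contains no vertical line, and it lies in the graph of $c$. It follows that:
\begin{enumerate}
\item[(F1)] $F(v)$ is closed and convex, $v\in\ri F(v)$, and $c$ is affine on $F(v)$;
\item[(F2)] if $w\in F(v)$ then $F(w)\subset F(v)$, and equality is equivalent both to $w\in\ri F(v)$ and to $\dim F(w)=\dim F(v)$.
\end{enumerate}

For $p=(s,x)$, $q=(t,y)$ in $\R^{1+d}$ with $s<t$, define the velocity $v(p,q)=\frac{y-x}{t-s}$ and $C(p,q)=(t-s)c(v(p,q))$. Set also $C(p,p)=0$. For points with increasing times,
\begin{equation}\label{E_triangle}
C(p_0,p_n)\le\sum_{i=1}^nC(p_{i-1},p_i).
\end{equation}
Equality holds if all the velocities lie in one face. Conversely, if equality holds with a finite value, they all lie in $F(v(p_0,p_n))$.

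A \emph{segment} is a pair $\omega=(x,y)$ with $c(y-x)<\infty$. Its face is $F(\omega)=F(y-x)$, its plane is $\Pi(\omega)=(0,x)+\operatorname{span}(\{1\}\times F(\omega))$, and its \emph{diamond} is
\[
D(\omega):=\Big\{(t,z):\ 0<t<1,\ \frac{z-x}t\in\ri F(\omega),\ \frac{y-z}{1-t}\in\ri F(\omega)\Big\}.
\]
This set is convex and relatively open in $\Pi(\omega)$, and it contains $(t,(1-t)x+ty)$ for $0<t<1$. We define $\bar D(\omega)$ in the same way with $F(\omega)$ in place of $\ri F(\omega)$, and we add to it the point $(0,x)$. For segments $\omega=(x,y)$, $\omega'=(x',y')$ with the same face $F$, the definition gives:
\begin{enumerate}
\item[(D1)] if $D(\omega)\cap D(\omega')\ne\emptyset$, then $y'-x\in\ri F$;
\item[(D2)] if $x=x'$ or $y=y'$, then the diamonds meet (near the common vertex).
\end{enumerate}

A \emph{chart} is a set $I\subset\{1,\dots,d\}$, $|I|=k$, together with the projection $P(t,z)=(t,z_I)\in\R^{1+k}$. A plane, or a segment with that plane, is \emph{in the chart} if $P$ maps the plane bijectively onto $\R^{1+k}$. Every segment is in some chart. For $w=(w_0,\dots,w_k)\in\R^{1+k}$ we then denote by $w^\omega$ the vector parallel to $\Pi(\omega)$ with $P(w^\omega)=w$. If $L\subset\R^{1+k}$ is an affine subspace, $\LL_L$ is the Lebesgue measure on $P^{-1}(L)$.

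\subsection{Measures and disintegration}

We use probabilistic language also for finite measures. The \emph{law} of a map is its push-forward, and to \emph{draw} a point is to extend the measure space by a probability kernel. To \emph{localize} is to cover the space by countably many Borel sets, indexed by charts and rational parameters, and to work on one of positive measure.

Closed sets carry the Effros $\sigma$-algebra. We use without comment that supports of Borel kernels are Borel maps, and that Borel sets with $\sigma$-compact sections have Borel projections \cite[Theorem 18.18]{Ke}. For instance, $v\mapsto F(v)$ is Borel, because $w\in F(v)$ if and only if $c(w)+jc(v+\frac{v-w}j)\le(j+1)c(v)$ for some $j\in\mathbb N$.

We need Kellerer's theorem (\cite{Kel}, see also \cite[Proposition 2.1]{BGMS}): \emph{a Borel subset of a product of two standard probability spaces which is negligible for every coupling is trivial.}

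\begin{lemma}\label{L_porous}
Let $F\subset\R^k$ be convex with nonempty interior and let $Y\subset\R^k$. Then $(Y-F)\setminus(Y-\operatorname{int}F)$ is $\LL^k$-negligible.
\end{lemma}

\begin{proof}
A point of this set lies in the closure of an open convex set $y-\operatorname{int}F$, $y\in Y$. So it belongs to the complement of the open set $Y-\operatorname{int}F$ without being a density point of that complement.
\end{proof}

\subsection{An interpolation inequality}

For $M_0,M_1\in(0,\infty]$ and $n\ge1$, define $M_\tau$ by
\begin{equation}\label{E_M}
M_\tau^{-1/n}=(1-\tau)M_0^{-1/n}+\tau M_1^{-1/n}.
\end{equation}
A bound with constant $\infty$ means that no condition is imposed. The next lemma is a variant of the inequality in \cite{Mc}.

\begin{lemma}\label{L_interp}
Let $g:\R^n\to[0,\infty]$ be convex and lower semicontinuous. Let $\mu_0\le M_0\LL^n$ and $\mu_1\le M_1\LL^n$ be compactly supported finite measures having a coupling of finite $g$-cost. Then, under some $g$-optimal coupling, the law of $(1-\tau)x+\tau y$ is at most $M_\tau\LL^n$ for all $\tau\in(0,1)$.
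\end{lemma}

\begin{proof}
By symmetry assume $M_0<\infty$, and write $\mu_0=f\LL^n$.

Suppose first that $g$ is smooth with $\varepsilon\le D^2g\le1/\varepsilon$. By duality, the optimal plan is induced by $x+v(x)$ with $v=\nabla g^*(\nabla\varphi)$, where $\varphi(x)=\max_{y\in\supp\mu_1}(\psi(y)-g(y-x))$ is semiconvex. At points of twice differentiability, $D^2\varphi\ge-D^2g(v)$. Hence $Dv=D^2g(v)^{-1}D^2\varphi$ has real eigenvalues $\ge-1$, and $J_\tau=\det(\mathrm{Id}+\tau Dv)$ satisfies $J_\tau^{1/n}\ge1-\tau+\tau J_1^{1/n}$.

If $M_1<\infty$, the area formula gives $f\le M_1J_1$. For $\tau<1$ the map $x+\tau v(x)$ is injective, by cyclical monotonicity and strict convexity. So the interpolant has density $f(x)/J_\tau(x)\le M_\tau$ at $x+\tau v(x)$ \cite[Lemma 5.5.3]{AGS}.

In general, the Moreau envelopes $g_j$ increase to $g$. Choose $\tilde g_j$ as above with $|\tilde g_j-g_j|\le1/j$ on $\supp\mu_1-\supp\mu_0$, and let $\eta$ be a weak limit point of the $\tilde g_j$-optimal plans. For each $i$, $\int g_i\,d\eta$ is at most the minimal $g$-cost, so $\eta$ is $g$-optimal. The density bounds pass to the limit.
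\end{proof}

\section{Maximal plans and the field of faces}\label{S_maximal}

\subsection{Exchange of segments}

The set $\OO$ is closed under countable convex combinations. Hence countably many admissible measures are absolutely continuous with respect to a single optimal plan.

\begin{lemma}\label{L_exchange}
Let $\pi\in\OO$.
\begin{enumerate}
\item If $\sigma\le M\pi$, and $\sigma'$ has the same marginals as $\sigma$ and no greater cost, then the costs are equal and $\pi+(\sigma'-\sigma)/M\in\OO$. In particular $\sigma'$ is admissible.
\item Let $(x_i,y_i)$, $i\in\mathbb Z/n\mathbb Z$, be segments whose laws under a finite measure $\lambda$ are $\ll\pi$, and suppose that $\sum_ic(y_{i+1}-x_i)\le\sum_ic(y_i-x_i)$ a.e. Then equality holds a.e., and the law of each $(x_i,y_{i+1})$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (1) is clear. For (2), let $f_i$ be the density of the law of $(x_i,y_i)$, and let $\lambda'=\lambda/(n+n\sum_if_i(x_i,y_i))$. Apply (1) with $M=1$ to $\sigma=\sum_i(x_i,y_i)_\#\lambda'$ and $\sigma'=\sum_i(x_i,y_{i+1})_\#\lambda'$.
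\end{proof}

Consider the countably many sets $E\subset\R^d\times\R^d$ of the form $\R^d\times B$, with $B$ a rational open ball, or $\{\dim F(y-x)\ge j\}$. For each $E$, take a sequence in $\OO$ along which $\mu\{x:\pi_x(E(x))>0\}$ tends to its supremum. A convex combination $\pi^*$ of all these plans, with positive weights, attains every supremum. We call such a plan \emph{maximal}, and we set
\[
S(x):=\supp\pi^*_x,\qquad k(x):=\max\big\{j:\ \pi^*_x\{y:\dim F(y-x)\ge j\}>0\big\}.
\]
Comparing $\pi^*$ with $(\pi+\pi^*)/2$, we see that under every admissible measure
\begin{equation}\label{E_maximal}
y\in S(x),\qquad\dim F(y-x)\le k(x)\qquad\text{a.e.}
\end{equation}
Thus $S$ and $k$ do not depend on the choice of the maximal plan, up to $\mu$-negligible sets. Any $\pi\in\OO$ with $\pi^*\ll\pi$ is again maximal.

A segment is \emph{maximal} if $\dim F(y-x)=k(x)$. Let $\sigma^*_x$ be $\pi^*_x$ conditioned on maximality. Then $\sigma^*=\mu(dx)\sigma^*_x(dy)$ is admissible.

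\begin{lemma}\label{L_cross}
Let $\omega,\omega'$ have admissible laws under a finite measure. If a.e.\ $\omega$ is maximal and $D(\omega)\cap D(\omega')\ne\emptyset$, then $F(\omega')\subset F(\omega)$ a.e.
\end{lemma}

\begin{proof}
Let $q$ be a common point. By \eqref{E_triangle} applied at $q$, $c(y'-x)+c(y-x')\le c(y-x)+c(y'-x')$. Lemma \ref{L_exchange} shows that equality holds and that the law of $(x,y')$ is admissible. So $F(y'-x)$ contains $v((0,x),q)\in\ri F(\omega)$ and $v(q,(1,y'))\in\ri F(\omega')$. Hence it contains both faces, and it equals $F(\omega)$ by \eqref{E_maximal} and (F2).
\end{proof}

\subsection{The contraction estimate}

\begin{proposition}\label{P_key}
Fix a chart, an affine subspace $L\subset\R^{1+k}$ with $n:=\dim P^{-1}(L)\ge1$, and $w\in\R^{1+k}$ with $w_0>0$. Let $\omega,p,q$ be Borel maps on a finite measure space, with measure $\alpha$, such that the law of $\omega$ is admissible and, a.e.,
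\begin{enumerate}
\item $\omega$ is maximal and in the chart;
\item $p,q\in\bar D(\omega)$, $P(p)\in L$, $q-p=w^\omega$ and $v(p,q)\in F(\omega)$.
\end{enumerate}
Assume also that either $p\in D(\omega)$ a.e.\ or $q\in D(\omega)$ a.e. If $p_\#\alpha\le M_0\LL_L$ and $q_\#\alpha\le M_1\LL_{L+w}$, then
\[
(p+\tau w^\omega)_\#\alpha\le M_\tau\,\LL_{L+\tau w}\qquad\text{for all }\tau\in(0,1).
\]
\end{proposition}

\begin{proof}
By monotone convergence we may assume that $p,q$ are bounded and that the law of $\omega$ is at most a multiple of an optimal plan.

Consider the transport from $p_\#\alpha$ to $q_\#\alpha$ with cost $C(p,q)$ if $P(q-p)=w$, and $+\infty$ otherwise. After a translation, this is a problem in $\R^n$ with a lower semicontinuous convex cost. Let $\eta$ be the optimal coupling given by Lemma \ref{L_interp}. It suffices to show that $\eta=(p,q)_\#\alpha$.

By gluing, construct two copies $(\omega,p,q)$ and $(\omega',p',q')$ of the data such that $(p,q')$ has law $\eta$. Then
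\[
\int c(y'-x)\le\int\Big[C\big((0,x),p\big)+C(p,q')+C\big(q',(1,y')\big)\Big]\le\int c(y-x).
\]
The second inequality holds because $\eta$ is optimal and the three legs of the path $(0,x),p,q,(1,y)$ have total cost $c(y-x)$. By Lemma \ref{L_exchange}(1), both inequalities are equalities and the law of $(x,y')$ is admissible. Therefore the velocities of the path $(0,x),p,q',(1,y')$ lie in $F:=F(y'-x)$, and $\dim F\le k(x)=k$.

Suppose that $q\in D(\omega)$ a.e. Then the last velocity lies in $\ri F(\omega')$, so $F=F(\omega')$ by (F2). Hence $v(p,q')\in F(\omega')$ and $p\in\Pi(\omega')$. Since $P(p)=P(q')-w=P(p')$, we get $p=p'$. If instead $p\in D(\omega)$ a.e., the first velocity gives $F=F(\omega)$, and then $q'=q$. In both cases $\eta=(p,q)_\#\alpha$.
\end{proof}

\subsection{One face at almost every point}

\begin{proposition}\label{P_face}
There is a Borel field of faces $x\mapsto F_x$ such that $F(x,y)=F_x$ $\sigma^*$-a.e., and $y-x\in F_x$ a.e.\ under every admissible measure.
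\end{proposition}

\begin{proof}
Fix $\pi\in\OO$. Draw $x$ from $\mu$, and then independently $y$ from $\sigma^*_x$ and $y'$ from $\pi_x$. Put $\omega=(x,y)$. We claim that $y'-x\in F(\omega)$ a.s. For $\pi=\pi^*$, the claim and (F2) show that $F(x,\cdot)$ is $\sigma^*_x$-a.e.\ constant. So the claim implies the statement.

Suppose it fails. Faces are closed and diamonds are relatively open. Localizing, we find closed balls $B,B'$, a chart, a vector $w$ and a number $M\ge\sup_{B'-B}|\cdot|$ such that, with positive probability, $y'\in B'$, $\omega$ is in the chart, and
\begin{equation}\label{E_local}
x\in B,\qquad F(\omega)\cap(B'-B)=\emptyset,\qquad(0,x)+w^\omega\in D(\omega),\qquad|w^\omega|\le M.
\end{equation}
Restrict $\sigma^*$ to these segments and $\pi$ to $B\times B'$. The two first marginals are absolutely continuous and not mutually singular. Multiplying by bounded functions of $x$, we obtain measures $\sigma,\sigma'$ which both have first marginal $\LL^d\llcorner K$, with $K\subset B$ compact and $\LL^d(K)>0$. Replace $\sigma'$ by the coupling of its marginals given by Lemma \ref{L_interp}. It is admissible by Lemma \ref{L_exchange}(1), and it is concentrated on $B\times B'$.

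Let $t=\tau w_0\le\tau$. Consider the law of $(0,x)+\tau w^\omega$ under $\sigma$ and the law of $(t,(1-t)x'+ty')$ under $\sigma'$. By Proposition \ref{P_key} with $L=\{0\}\times\R^k$, and by Lemma \ref{L_interp}, both have density at most $(1-\tau)^{-d}$ on $\{t\}\times\R^d$. Both have mass $\LL^d(K)$ and live over the $M\tau$-neighborhood $K_{M\tau}$ of $K$. For small $\tau$ we have $(1-\tau)^{-d}\LL^d(K_{M\tau})<2\LL^d(K)$, so they are not mutually singular.

Gluing along their common part gives a nonzero measure on pairs $(\omega,\omega')$, with marginals at most $\sigma$ and $\sigma'$, under which the diamonds meet. By Lemma \ref{L_cross}, $y'-x'\in F(\omega)$. This contradicts \eqref{E_local}.
\end{proof}

Thus, for $\mu$-a.e.\ $x$, $F_x$ is the smallest face containing $S(x)-x$. Under an admissible measure, maximality of $(x,y)$ means that $y-x\in\ri F_x$.

\section{The space-time partition}\label{S_cells}

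Label $x$ by $\ell(x)=\big(F_x,\,(0,x)+\operatorname{span}(\{1\}\times F_x)\big)$, and disintegrate $\mu$ and $\pi^*$ with respect to $\ell$. For $\ell=(F,\Pi)$ let $V^t=\{z:(t,z)\in\Pi\}$. Then $\pi^*_\ell$ is concentrated on $V^0\times V^1$, and $\{x\}\times S(x)\subset\supp\pi^*_\ell$ for $\mu_\ell$-a.e.\ $x$. Put
\[
R_\ell:=\supp\pi^*_\ell\cap\{y-x\in\ri F\},\qquad\Omega_\ell:=\bigcup_{\omega\in R_\ell}D(\omega).
\]
The support of $\pi^*_\ell$ is determined by $S$ and $\mu_\ell$, so these sets do not depend on the maximal plan.

The \emph{cells} $\Omega_a$ are the connected components of the relatively open sets $\Omega_\ell\subset\Pi$. A cell inherits $F_a$, $\Pi_a$ and $V_a^t$ from its label. Let $R_a=\{\omega\in R_\ell:D(\omega)\subset\Omega_a\}$. By (D2), the diamonds of the maximal segments $(x,y)$ with $y\in S(x)$ lie in a single cell, which we call $a(x)$. By \eqref{E_maximal},
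\begin{equation}\label{E_inR}
\text{under an admissible measure, a.e.\ maximal segment belongs to }R_{a(x)}.
\end{equation}

For $q=(t,z)\in\Pi$ with $0<t<1$, the segments of face $F$ whose diamond contains $q$ form the set
\[
E_q=(z-t\ri F)\times(z+(1-t)\ri F),
\]
which is open in $V^0\times V^1$. Hence $q\in\Omega_\ell$ if and only if $\pi^*_\ell(E_q)>0$, a Borel condition on $(\ell,q)$. Rational polygonal paths in a chart then enumerate the components in a Borel way, and $x\mapsto a(x)$ is Borel.

If $q\in\Omega_a$, then $\pi^*_\ell$-a.e.\ segment in $E_q$ has $a(x)=a$. So $\pi^*_a$ is the normalized restriction of $\pi^*_\ell$ to a set of positive measure, and
\begin{equation}\label{E_cell}
R_a\subset\supp\pi^*_a,\qquad\Omega_a=\{q:\ \pi^*_a(E_q)>0\}.
\end{equation}
From now on we freely discard $m$-negligible Borel sets of cells.

\begin{lemma}\label{L_disjoint}
After discarding an $m$-negligible set, the cells are pairwise disjoint.
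\end{lemma}

\begin{proof}
Otherwise, by Kellerer's theorem, the Borel set $\{(a,a'):a\ne a',\ \Omega_a\cap\Omega_{a'}\ne\emptyset\}$ carries a nonzero measure $\theta$ with marginals at most $m$. By \eqref{E_cell}, the measure $\int\pi^*_a\otimes\pi^*_{a'}\,d\theta$ charges the pairs of maximal segments whose diamonds meet. Its marginals are admissible. By Lemma \ref{L_cross}, such segments a.e.\ have the same face, and hence the same plane. Then $\Omega_a$ and $\Omega_{a'}$ are distinct components of one $\Omega_\ell$, and cannot meet.
\end{proof}

The set $\Omega=\bigcup_a\Omega_a$ is therefore Borel, and so is the map $\bar a$ which sends $q\in\Omega$ to its cell. Discarding the singular part in a Lebesgue decomposition, we may assume that
\begin{equation}\label{E_quotient}
\bar a_\#(\LL^{1+d}\llcorner\Omega)\ll m.
\end{equation}

\section{Regularity of the disintegration}\label{S_regular}

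\subsection{Absolute continuity}

\begin{lemma}\label{L_ac}
Under a finite measure $\alpha$, let $\omega$ be a maximal segment with admissible law. Suppose that either $p=(0,x)$, or $p\in D(\omega)$ and the law of $p$ is $\ll\LL^{1+d}$. Then the conditional law of $p$ given $a(x)=a$ is $\ll\HH^k$ in the first case and $\ll\HH^{k+1}$ in the second, where $k=\dim F_a$.
\end{lemma}

\begin{proof}
We may assume that $\omega$ is in a fixed chart. Let $L=\{0\}\times\R^k$ in the first case and $L=\R^{1+k}$ in the second. Localize so that $p_\#\alpha\le M\LL_L$ and, for all $w$ in a fixed ball $U\subset\{w_0>0\}$, the point $q=p+2w^\omega$ lies in $D(\omega)$ and $v(p,q)\in\ri F(\omega)$. This is possible because, for given $(\omega,p)$, such $w$ form a nonempty open set.

Fix $\bar w\in U$ and let $w$ range over $U\cap(\bar w+L)$, so that $L+w=L+\bar w$. By Proposition \ref{P_key} with $\tau=1/2$, the law of $p+w^\omega$ is $\ll\LL_{L+\bar w}$.

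Let $N$ be a Borel set of pairs $(a,\xi)$, $\xi\in L$, all of whose sections $N(a)$ are Lebesgue negligible in $L$. By Fubini's theorem,
\[
N_w:=\big\{q\in\Omega\cap P^{-1}(L+\bar w):\ (\bar a(q),P(q)-w)\in N\big\}
\]
is $\LL_{L+\bar w}$-negligible for a.e.\ $w$. By \eqref{E_inR}, $\bar a(p+w^\omega)=a(x)$. So, for such a $w$,
\[
\alpha\{(a(x),P(p))\in N\}=\alpha\{p+w^\omega\in N_w\}=0.
\]
Since the law of $a(x)$ is $\ll m$, the law of $(a(x),P(p))$ is absolutely continuous with respect to the product of $m$ and the Lebesgue measure of $L$.
\end{proof}

Taking $\alpha=\sigma^*$ and $p=(0,x)$, we obtain
\begin{equation}\label{E_mu_ac}
\mu_a\ll\HH^k\llcorner V_a^0.
\end{equation}
Next, draw $p$ from a finite measure equivalent to $\LL^{1+d}\llcorner\Omega$, and then $\omega$ from $\pi^*_{\bar a(p)}$ conditioned on $E_p$. The law of $\omega$ is admissible by \eqref{E_quotient}. Hence
\begin{equation}\label{E_leb_ac}
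\LL^{1+d}\llcorner\Omega\ll\int\HH^{k+1}\llcorner\Omega_a\,dm(a).
\end{equation}

\subsection{Concavity of the densities}

\begin{proposition}\label{P_density}
Point (2) of Theorem \ref{T_convex} holds.
\end{proposition}

\begin{proof}
The cells with $k=d$ are disjoint open sets, hence countably many, and on them $\rho_a=1/m(\{a\})$. Assign each of the other cells to one chart. Fix a chart, let $n=d-k$, and let $\Omega'$ be the union of its cells. For $\xi\in\R^{1+k}$ the map $\bar a$ is injective on $\Omega'\cap P^{-1}(\xi)$. Let $\lambda_\xi$ be the image under $\bar a$ of the Lebesgue measure on this set, and let $f_\xi^n$ be the density of the part of $\lambda_\xi$ which is absolutely continuous with respect to $m$.

{\it Step 1.} Let $U\subset\R^{1+k}$ be a rational open ball of radius $r$. Let $\Lambda\subset\{w_0>0\}$ be an open cone generated by $k+1$ independent rational vectors. Denote by $B=B(U,\Lambda)$ the set of cells $a$ such that, for some $\omega\in R_a$, the set $P(D(\omega))$ contains $\overline U$ and $w^\omega$ has velocity in $\ri F_a$ for all $w\in\Lambda$. We claim that, if $\xi,\xi'\in U$, $\xi'-\xi\in\Lambda$ and $\xi_\tau=(1-\tau)\xi+\tau\xi'$, then
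\begin{equation}\label{E_concave}
f_{\xi_\tau}\ge(1-\tau)f_\xi+\tau f_{\xi'}\qquad m\text{-a.e.\ on }B.
\end{equation}
Indeed, let $B'\subset B$ be a set on which $f_\xi^n\ge1/M_0$ and $f_{\xi'}^n\ge1/M_1$. Draw $a$ from $m\llcorner B'$, and $\omega$ from $\pi^*_a$ conditioned on the open condition $\overline U\subset P(D(\omega))$. Let $p,q$ be the points of $\Pi_a$ over $\xi,\xi'$. Their laws have densities at most $M_0$ and $M_1$ on the two fibers. Proposition \ref{P_key} with $L=\{\xi\}$ gives $m\llcorner B'\le M_\tau\lambda_{\xi_\tau}$, that is, $f_{\xi_\tau}^n\ge1/M_\tau$ a.e.\ on $B'$. Letting $1/M_0$ and $1/M_1$ range over the nonnegative rationals, we get \eqref{E_concave}.

{\it Step 2.} Let $\xi,\eta$ lie in the concentric ball $\frac12U$, with $\eta-\xi\in\pm\Lambda$. Prolong $[\xi,\eta]$ beyond $\eta$ by the length $r/2$. Then \eqref{E_concave} gives $f_\eta\ge(1-2|\eta-\xi|/r)f_\xi$ a.e.\ on $B$. Any two points of a smaller concentric ball $\delta U$ are joined by two such steps, of length at most a constant times their distance. Hence, with $\delta$ and $K$ depending only on $\Lambda$,
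\begin{equation}\label{E_harnack}
f_{\xi'}\ge\big(1-K|\xi-\xi'|/r\big)f_\xi\ge\tfrac12f_\xi\qquad m\text{-a.e.\ on }B,\quad\text{for all }\xi,\xi'\in\delta U.
\end{equation}
The balls $\delta U$ with $a\in B(U,\Lambda)$ cover $P(\Omega_a)$. So, for a.e.\ $a$, the function $\xi\mapsto f_\xi(a)$ extends from the rational points to a locally Lipschitz function $f(a,\cdot)$ on $P(\Omega_a)$. Its zero set is open and closed, so it is either positive or identically zero. For each fixed $\xi$, \eqref{E_harnack} also gives $f(a,\xi)=f_\xi(a)$ for a.e.\ $a$ with $\xi\in P(\Omega_a)$.

By continuity, \eqref{E_concave} shows that $f(a,\cdot)$ is locally concave, hence concave, along segments with velocity in $\ri F_a$. A further limit gives the same for velocities in $F_a$.

{\it Step 3.} In the coordinates $(a,\xi)$, the measure $\LL^{1+d}\llcorner\Omega'$ is $\lambda_\xi(da)\,d\xi$. By \eqref{E_leb_ac}, it equals $f^n\,m\otimes\LL^{1+k}$. So $\rho_a$ is a positive multiple of $f(a,\cdot)^n$.

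It remains to exclude that $f(a,\cdot)\equiv0$ on a set of cells of positive $m$-measure. Their union would be Lebesgue negligible. Restrict $\sigma^*$ to these cells, and localize so that its first marginal has bounded density and $(0,x)+w^\omega\in D(\omega)$ for a fixed $w$. By Proposition \ref{P_key}, the union has a section of positive $\LL^d$-measure at every time in $(0,w_0)$, a contradiction.
\end{proof}

\section{Indecomposability and proof of Theorem \ref{T_convex}}\label{S_convex}

The connectedness of the cells allows any move along $F_a$ to be closed into a cycle of zero cost.

\begin{proposition}\label{P_saturate}
Let $\pi\in\OO$ with $\pi^*\ll\pi$. Let $\sigma$ be a finite measure with first marginal $\ll\mu$, concentrated on $\{y-x\in F_x\}$, and with $\hat\sigma\ll\hat\pi$. Then there is $\pi'\in\OO$ with $\sigma+\pi\ll\pi'$ and $\hat\pi'=\hat\pi$.
\end{proposition}

\begin{proof}
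Let $(x,y)$ have law $\sigma$ and put $a=a(x)$. Draw independently
\begin{itemize}
\item $x'$ from the conditional law, under $\pi$, of the first coordinate given $(a,y)$;
\item $y_0$ from $\sigma^*_x$;
\item a sequence $(x_i,y_i)$, $i\ge1$, from $\pi^*_a$.
\end{itemize}
The segments $(x',y)$, $(x,y_0)$ and $(x_i,y_i)$ have laws $\ll\pi$, and their initial points all have cell $a$. Let $\Xi_n$ be the event that
\begin{equation}\label{E_chain}
y_1-x',\quad y_2-x_1,\quad\dots,\quad y_n-x_{n-1},\quad y_0-x_n\ \in\ \ri F_a.
\end{equation}

Given $(x,y,x',y_0)$, some $\Xi_n$ a.s.\ has positive probability. Indeed, $(x,y_0)\in R_a$, and $x'$ is the initial point of some $\bar\omega_1\in R_a$. Since $\Omega_a$ is connected, there are $\bar\omega_2,\dots,\bar\omega_n\in R_a$ such that consecutive segments in the list $\bar\omega_1,\dots,\bar\omega_n,(x,y_0)$ have intersecting diamonds. By (D1), $(\bar\omega_1,\dots,\bar\omega_n)$ satisfies the open condition \eqref{E_chain}. By \eqref{E_cell}, it lies in the support of $(\pi^*_a)^{\otimes n}$.

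On $\Xi_n$, replace the segments
\[
(x',y),(x_1,y_1),\dots,(x_n,y_n),(x,y_0)\qquad\text{by}\qquad(x',y_1),(x_1,y_2),\dots,(x_n,y_0),(x,y).
\]
All the displacements lie in $F_a$, where $c$ is affine, and their sum is unchanged. So the total cost is unchanged. The proof of Lemma \ref{L_exchange}(2) gives $\pi_n\in\OO$ with respect to which the law of $(x,y)$ on $\Xi_n$ is absolutely continuous. Targets are exchanged only inside a cell, so $\hat\pi_n=\hat\pi$. Take $\pi'=\frac12\pi+\sum_{n\ge1}2^{-n-1}\pi_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_convex}]
Points (1) and (2) follow from Lemma \ref{L_disjoint}, \eqref{E_mu_ac} and Proposition \ref{P_density}.

Let $\nu_a$ be the second marginal of $\pi^*_a$ and let $Y_a=\supp\nu_a$. This is the smallest closed set containing $S(x)$ for $\mu_a$-a.e.\ $x$, so it does not depend on the maximal plan. Apply Proposition \ref{P_saturate} to $\pi=\pi^*$ and
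\[
\sigma=\int(\mu_a\otimes\nu_a)\llcorner\{y-x\in F_a\}\,dm(a).
\]
The resulting plan is maximal and has the same $\nu_a$. We rename it $\pi^*$, so that \eqref{E_product} holds. It follows that, for $\mu_a$-a.e.\ $x$,
\[
Y_a\cap(x+\ri F_a)\subset S(x)\subset Y_a\cap(x+F_a).
\]
Apply Lemma \ref{L_porous} to $Y_a\cap B$ for all rational balls $B$, and use \eqref{E_mu_ac}. For $\mu_a$-a.e.\ $x$, the set on the left is then dense in the set on the right. Thus $S(x)=\Gamma(x)$, and by \eqref{E_maximal} every optimal plan is concentrated on $\Gamma$.

If $c$ is finite, it is continuous. By \cite[Theorem 5.10(ii)]{Vi} there is then a closed set such that a plan is optimal if and only if it is concentrated on it. This set contains $\supp\pi^*$, and hence $\{x\}\times\Gamma(x)$ for $\mu$-a.e.\ $x$. This proves Point (3).

Finally, let $\chi_B(x)=\chi_{B'}(y)$ $\pi^*_a$-a.e., and consider the relatively open sets
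\begin{align*}
\Omega^1&=\{q\in\Omega_a:\ (\mu_a\otimes\nu_a)(E_q\cap(B\times B'))>0\},\\
\Omega^0&=\{q\in\Omega_a:\ (\mu_a\otimes\nu_a)(E_q\cap(B^c\times B'^c))>0\}.
\end{align*}
Since $E_q$ is a product set, they cover $\Omega_a$ by \eqref{E_cell}. They are disjoint, for otherwise \eqref{E_product} would give $\pi^*_a(B\times B'^c)>0$. So one of them is empty, say $\Omega^1$. Then $\pi^*_a(E_q\cap(B\times\R^d))=0$ for all $q\in\Omega_a$. Countably many $E_q$ cover $R_a$, so $\pi^*_a$-a.e.\ maximal segment starts outside $B$, and $\mu_a(B)=0$.
\end{proof}

The following consequence lets us replace any segment by a maximal one with the same cell and target.

\begin{lemma}\label{L_replace}
If $\gamma$ has first marginal $\mu_a$ and is concentrated on $\{y-x\in F_a\}$, then $\mu_a(y-\ri F_a)>0$ $\gamma$-a.e.

Consequently, let $(x,y)$ have admissible law, and draw $\tilde x$ from $\mu_{a(x)}$ conditioned on $y-\ri F_x$. Then $a(\tilde x)=a(x)$, and $(\tilde x,y)$ is a maximal segment with admissible law.
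\end{lemma}

\begin{proof}
Let $Y=\{y\in V^1_a:\mu_a(y-\ri F_a)=0\}$. By the Lindel\"of property, $\mu_a(Y-\ri F_a)=0$. By Lemma \ref{L_porous} and \eqref{E_mu_ac}, $\mu_a(Y-F_a)=0$. Hence $\gamma\{y\in Y\}=0$. The admissibility of the law of $(\tilde x,y)$ follows from Proposition \ref{P_saturate}.
\end{proof}

\section{Proof of Theorem \ref{T_norm}}\label{S_norm}

If $c$ is a convex norm, its faces are pointed cones, and
\[
D(\omega)=(0,1)\times\big[(x+\ri F(\omega))\cap(y-\ri F(\omega))\big].
\]
Hence $\Omega_a=(0,1)\times Z_a$, where the sets $Z_a$ are disjoint, connected and relatively open. Point (4) and the first part of Point (3) follow from Theorem \ref{T_convex}, once we know that $\mu_a(Z_a)=1$.

{\it Point (1).} The equality $\mu_a(Z_a)=1$ is clear if $k=0$. Otherwise, let $X_a$ be a set of full $\mu_a$-measure on which $S(x)=Y_a\cap(x+F_a)$, and $(x,y)\in R_a$ for all $y$ in the nonempty set $S(x)\cap(x+\ri F_a)$. By \eqref{E_mu_ac}, $\mu_a$-a.e.\ $x\in X_a$ is an $\HH^k$-density point of $X_a$, so there is $x'\in X_a\cap(x-\ri F_a)$. If $y\in S(x)\cap(x+\ri F_a)$, then $(x',y)\in R_a$, and $x\in(x'+\ri F_a)\cap(y-\ri F_a)\subset Z_a$.

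{\it Point (2).} Rational translations of time modulo $1$ preserve $\LL^{1+d}\llcorner\Omega$ and each cell. By uniqueness of the disintegration and continuity, $\rho_a$ does not depend on $t$. A segment $[z,z+v]\subset Z_a$ with $v\in F_a$ lifts to a segment of $\Omega_a$ with velocity $2v\in F_a$. So Theorem \ref{T_convex}(2) applies.

{\it Second part of Point (3).} Write $\bar a(z)$ for the cell containing $z\in Z$. Discarding an $m$-negligible set, we may assume that $\bar a_\#(\nu\llcorner Z)\ll m$. Suppose that some optimal plan charges $\{y\in Z,\ \bar a(y)\ne a(x)\}$. By Lemma \ref{L_replace}, this set carries a nonzero admissible measure concentrated on maximal segments. Put $a=a(x)$ and $a'=\bar a(y)$, and draw $(x',y')$ from $\pi^*_{a'}$ conditioned on $E_{(1/2,y)}$. Its law is admissible, and
\[
c(y'-x)+c(y-x')\le c(y-x)+c(y'-y)+c(y-x')=c(y-x)+c(y'-x').
\]
By Lemma \ref{L_exchange}, equality holds and $\omega=(x,y')$ has admissible law. Hence $y'-y\in F_a$, so that $F_{a'}\subset F_a$ and $\omega$ is maximal. If $F_{a'}=F_a$, then $(1/2,y)\in D(\omega)\subset\Omega_a$, which is excluded. So we may localize to fixed dimensions $k'=\dim F_{a'}<k=\dim F_a$.

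Draw $q$ uniformly from $(0,1)\times[(y+\ri F_{a'})\cap(y'-\ri F_{a'})]\subset\Omega_{a'}$. Its law is $\ll\LL^{1+d}$ by Point (2). Moreover $q\in\bar D(\omega)$, and $q-\varepsilon(1,v)\in D(\omega)$ for $v\in\ri F_a$ and small $\varepsilon>0$. After localizing and multiplying by a function of $q$, we may assume the following:
\begin{itemize}
\item $p=q-w^\omega\in D(\omega)$ and $v(p,q)\in F_a$ for a fixed $w$, with $|w^\omega|\le M$;
\item $q$ has law $\LL^{1+d}\llcorner K$, where $K$ is a compact set of positive measure covered by cells with faces of dimension $k'$.
\end{itemize}
The points $q-\tau w^\omega$ lie in cells with faces of dimension $k$, and hence in $K_{M\tau}\setminus K$. Proposition \ref{P_key} with $L=\R^{1+k}$, $M_0=\infty$ and $M_1=1$ gives
\[
\LL^{1+d}(K)\le(1-\tau)^{-d-1}\LL^{1+d}(K_{M\tau}\setminus K).
\]
The right-hand side tends to $0$ with $\tau$, a contradiction.

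{\it Point (5).} Let $G$ carry $\gamma\in\Pi(\mu_a,\nu_a)$. Let $H=H(x)$ be the set of endpoints of the chains starting from $x$, and let $H'=G(H)$. These sets are analytic, hence measurable. Using $\gamma$, we get $\mu_a(H)\le\nu_a(H')$. Since $H'-F_a\subset H$, we have $\pi^*_a(H^c\times H')=0$. Together these facts give $\chi_H(x)=\chi_{H'}(y)$ $\pi^*_a$-a.e., so $\mu_a(H)\in\{0,1\}$. Now $H(x)\supset y-F_a$ for $y\in G(x)$, so Lemma \ref{L_replace} gives $\mu_a(H(x))=1$ for $\mu_a$-a.e.\ $x$.

On the other hand, $\nu_a(x'+F_a)>0$ for $\mu_a$-a.e.\ $x'$, by Point (4). The points from which such an $x'$ is reached in one step therefore have positive $\mu_a$-measure. One of them lies in $H(x)$, and so $x'\in H(x)$. \qed

\section{Polar sets: proof of Theorem \ref{T_polar}}\label{S_polar}

Point (1) follows from Propositions \ref{P_face} and \ref{P_saturate}, after replacing $\pi$ by $(\pi+\pi^*)/2$.

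\subsection{Absolutely continuous targets}

Let $\nu\ll\LL^d$. Exchanging the roles of the marginals, we get a field of faces $F'_y$ with $y-x\in F'_y$ a.e.\ under every admissible measure. Apply this to the segment $(\tilde x,y)$ of Lemma \ref{L_replace}: we get $F_x\subset F'_y$. By symmetry, $F_x=F'_y$ a.e.\ under every admissible measure.

Let $\pi\in\OO$ with $\pi^*\ll\pi$. Draw $(x_1,y)$ and $(x_2,y)$ from $\pi$, independently given $y$, and replace them by maximal segments as in Lemma \ref{L_replace}. These have the same face $F'_y$, so their diamonds meet by (D2). By \eqref{E_inR} and Lemma \ref{L_disjoint}, $a(x_1)=a(x_2)$. Thus $a(x)=b(y)$ $\pi$-a.e.\ for a Borel map $b$. This map is $\nu$-a.e.\ the same as for $\pi^*$. Hence all optimal plans are concentrated on $\Gamma^\sharp$.

Conversely, write $c(v)=e_a\cdot v+\beta_a$ on $F_a$, with Borel coefficients. On $\Gamma^\sharp$ we have $c(y-x)=g(y)-f(x)\ge0$, where $f(x)=e_{a(x)}\cdot x$ and $g(y)=e_{b(y)}\cdot y+\beta_{b(y)}$. If $f_n,g_n$ are the truncations at $\pm n$, then $g_n(y)-f_n(x)$ increases to $c(y-x)$ on $\Gamma^\sharp$. So all plans concentrated on $\Gamma^\sharp$ have the same cost, and they are optimal.

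If $N\cap\Gamma^\sharp$ is trivial, $N$ is clearly polar. If it is not, Kellerer's theorem gives a nonzero measure $\sigma$ on $N\cap\Gamma^\sharp$ with marginals at most $\mu,\nu$. Then $\hat\sigma\le(b,\mathrm{id})_\#\nu=\hat\pi^*$. By Point (1), $\sigma$ is admissible, so $N$ is not polar. This proves Point (2).

\subsection{A singular target}

We construct a family of polar graphs, a mixture of which is charged by an optimal plan.

{\it Step 1: digits.} Let $N_n=4^n$. Consider the arrays $u=(s_n,z_{nj})_{1\le j\le n}$ whose $n+1$ entries of level $n$ lie in $\{1,\dots,N_n\}$, with the uniform product probability $\theta$. Build a Cantor set $K\subset[0,1]$ of positive measure by dividing, at step $n$, each interval into $N_n^{n+1}$ equal intervals separated by gaps of length $g_n$. This gives a bijection $\kappa\mapsto u(\kappa)$ which sends the normalized Lebesgue measure on $K$ to $\theta$.

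For $\xi\in\{0,1\}^{\mathbb N}$, let $T_\xi$ add $\xi_n$ to $s_n$ and $\xi_n\xi_j$ to $z_{nj}$. Let $Q$ be the law of independent digits $\xi_n$ with $Q\{\xi_n=1\}=1/n$, and put $\theta'=\int(T_\xi)_\#\theta\,dQ(\xi)$.

For numbers $r_n>0$ to be chosen, associate to an array the reals
\[
s=\sum_ns_nr_n,\qquad z=\sum_n\Big(z_{nn}r_n^2+2\sum_{j<n}z_{nj}r_nr_j\Big).
\]
For arrays $u$ and $u'$ define $\Delta(u,u')=\big(z'-z-(s'-s)^2\big)^2$. Then $\Delta(u,T_\xi u)=0$. Setting $\beta=z+s^2$, $y_1=s'$ and $y_2=z'-s'^2$, we have
\[
\Delta=(y_2+2sy_1-\beta)^2=A(u)\cdot Y(u')+\beta^2,
\]
where
\[
A=(-4s\beta,-2\beta,4s^2,4s,1),\qquad Y=(y_1,y_2,y_1^2,y_1y_2,y_2^2).
\]
Choose the $r_n$ algebraically independent and decreasing so fast that:
\begin{enumerate}
\item[(a)] if $\sum_{j\le n}i_{nj}r_nr_j=0$ with integers $|i_{nj}|\le4N_n^2$, then all $i_{nj}$ vanish;
\item[(b)] $|A|\le2$, $|Y|\le1$, and $A$ varies by at most $g_n^2/2$ among the arrays which agree below level $n$.
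\end{enumerate}
For (a), it suffices that the tail after level $n$ be smaller than each of the finitely many nonzero sums of level at most $n$. By (a), $Y$ determines $u'$. Writing $A_\kappa=A(u(\kappa))$, (b) gives $|A_\kappa-A_{\kappa'}|\le|\kappa-\kappa'|^2/2$. Such flat functions on Cantor sets go back to Whitney \cite{Wh}.

{\it Step 2: the norm.} For $v=(w,h,t)\in\R^5\times\R\times\R$, set
\[
l_\kappa(v)=A_\kappa\cdot w+2\kappa h+(10-\kappa^2)t,\qquad c(v)=\max\Big\{|v|,\ \max_{\kappa\in K}|l_\kappa(v)|\Big\}.
\]
This is a norm. Let $v=(w,\kappa t,t)$ with $\kappa\in K$, $|w|\le2$ and $t\ge1$. Then $l_{\kappa'}(v)\ge5t\ge|v|$ for all $\kappa'\in K$, and
\[
l_\kappa(v)-l_{\kappa'}(v)=(A_\kappa-A_{\kappa'})\cdot w+t(\kappa-\kappa')^2\ge0.
\]
Hence $c(v)=l_\kappa(v)$.

Let $\mu$ be the law of $x=-(w,\kappa t,t)$, where $w,\kappa,t$ are independent and uniform in the unit ball of $\R^5$, in $K$ and in $[1,2]$. Then $\mu\ll\LL^7$. Write $u(x)=u(\kappa)$. Let $\nu$ be the law of $y=(Y(u'),0,0)$ under $\theta'$. Then $c(y-x)=\Delta(u(x),u')+\varphi(x)$ for a bounded function $\varphi$.

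Let $\sigma_\xi$ be the law of $\big(x,(Y(T_\xi u(x)),0,0)\big)$ under $\mu$, and let $G_\xi$ be the graph which carries it. The plan $\pi_0=\int\sigma_\xi\,dQ$ has $\Delta=0$ a.e. Hence it is optimal, and every optimal plan has $\Delta=0$ a.e.

{\it Step 3: polar graphs.} By (a), $\Delta=0$ forces $z'_{nn}-z_{nn}=(s'_n-s_n)^2$. The mean of the left-hand side is fixed by the marginals and equals $1/n$. So $\pi(G_\xi)\le1/n$ for all $\pi\in\OO$, whenever $\xi_n=1$. By the Borel--Cantelli lemma, $G_\xi$ is polar for $Q$-a.e.\ $\xi$.

Let $B$ be the set of arrays with all entries of level $n$ in $\{2,\dots,N_n-1\}$, for every $n$. Then $\theta(B)>0$. On the set of arrays with entries in $\{2,\dots,N_n\}$, every $(T_\zeta)_\#\theta$ coincides with $\theta$, and so does $\theta'$. This set contains $T_\xi B$. Therefore $\sigma'_\xi:=\sigma_\xi\llcorner\{u(x)\in B\}$ has marginals at most $\mu,\nu$, and it vanishes on trivial sets.

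Now let $G$ be a Borel set carrying all optimal plans. Since $\int\sigma'_\xi\,dQ\le\pi_0$, we have $\sigma'_\xi(G)=\theta(B)>0$ for $Q$-a.e.\ $\xi$. So, for $Q$-a.e.\ $\xi$, the set $G\cap G_\xi$ is polar and not trivial. This proves Point (3). \qed

\section{Sharpness of the concavity}\label{S_examples}

\begin{example}[The exponent]
Let $1\le k<d$ and $c(u,w)=\sum_i|u_i|+|w|$ on $\R^{k-1}\times\R^{d-k+1}$. Let $\mu$ be Gaussian and $\nu=\delta_0$. The cells are the products of an open orthant and an open half-line. In polar coordinates, $\rho_a$ is proportional to $|w|^{d-k}$. No power of $\rho_a$ larger than $1/(d-k)$ is concave in the radial direction.
\end{example}

\begin{example}[The directions]
On $\R^2\times\R^2$ let $c(z_1,z_2)=|z_1|+|z_2|$. With $n(\beta)=(\sqrt{1-\beta^2},\beta)$, define
\[
\Phi(b,s)=\big((0,b_1)+s_1n(b_2),\ (0,b_2)+s_2n(b_1)\big).
\]
Its Jacobian is, up to sign, $\big(h(b)-s_1s_2\big)/\sqrt{h(b)}$, where $h(b)=(1-b_1^2)(1-b_2^2)$. So $\Phi$ is a diffeomorphism near $0$. The function $\psi$ defined by $\psi\circ\Phi=b_1b_2+s_1+s_2$ has gradient $(n(b_2),n(b_1))$. Hence it is $1$-Lipschitz for $c$ on a small ball.

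For small $\varepsilon$, let $\mu$ and $\nu$ be the images under $\Phi$ of the uniform probabilities on $(-\varepsilon,\varepsilon)^2\times(-2\varepsilon,-\varepsilon)^2$ and $(-\varepsilon,\varepsilon)^2\times(\varepsilon,2\varepsilon)^2$. The potential $\psi$ shows that the optimal plans are exactly those which preserve $b$. The cells are $\Phi(\{b\}\times(-2\varepsilon,2\varepsilon)^2)$, with densities proportional to $h(b)-s_1s_2$. On the line $s_2=-s_1$ this equals $h(b)+s_1^2$, which is not even log-concave near $0$.
\end{example}

\end{document}
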